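\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\catc}{\mathscr{C}}
\newcommand{\PIE}{\textup{PIE}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Trees of paths and idempotents]{Trees of paths and idempotents in representation rings of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an acyclic quiver $Q$, Kinser and Schiffler computed the tensor products of projective representations and decomposed the representation ring of $Q$ into a product of ideals indexed by a category PIE. We give short, self-contained proofs of both theorems. They come from one lemma, which splits a fiber product into trees of paths by walking backwards along arrows. We also obtain closed formulas for the idempotents generating these ideals.
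\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

The \emph{Clebsch-Gordan problem} for a quiver $Q$ asks for the indecomposable summands of the pointwise tensor product of two representations. Equivalently, it asks for the multiplication table of the representation ring $R(Q)$. Herschend solved it for string algebras, where the indecomposables are classified \cite{Her}. Without a classification, one can still look for idempotents which cut $R(Q)$ into smaller rings. Kinser constructed one for each connected subquiver \cite[\S4.1]{Kin}, and Kinser and Schiffler refined these using projective and injective representations \cite{KS}. The purpose of this paper is to simplify the proofs of the main results of \cite{KS}.

In Section \ref{sect:proj} we treat their formula for projectives. Write $P(x)$ for the indecomposable projective at a vertex $x$, and $n_{xw}$ for the number of paths from $x$ to $w$.

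\begin{theorem}[{\cite[Theorem 1]{KS}}]\label{thm:proj}
If $Q$ is acyclic, then $P(x)\otimes P(y)$ is projective, and it contains $P(w)$ as a summand exactly
\[
n_{xw}n_{yw}-\sum_{z\to w}n_{xz}n_{yz}
\]
times. The sum has one term for each arrow ending at $w$.
\end{theorem}

In Section \ref{sect:mobius} we prove their general theorem \cite[Theorem 9 and Corollary 10]{KS}, which attaches an idempotent $e_x\in R(Q)$ to each object $x$ of a suitable category of quivers over $Q$. One of its hypotheses, that the objects be wrappings, turns out to be unnecessary. Section \ref{sect:pie} deals with the category PIE and the decomposition theorem, which is our main concern.

\begin{theorem}[{\cite[Theorem 2]{KS}}]\label{thm:pie}
If $Q$ is acyclic, then the elements $e_x$, for $x\in\PIE_0$, are nonzero orthogonal idempotents with sum $1$. Hence $R(Q)$ is the product of the principal ideals they generate:
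\[
R(Q)\cong\prod_{x\in\PIE_0}\langle e_x\rangle .
\]
\end{theorem}

Most of the work in the original proof of Theorem \ref{thm:pie} goes into showing that PIE is acyclic and closed under fiber products. It builds a table of morphisms between the three types of objects \cite[Lemma 18--Corollary 21]{KS}. It then makes four computations of fiber products \cite[Lemma 22, Propositions 23, 24 and 26]{KS}, two of which begin with a recursive reduction to equal supports. Theorem \ref{thm:proj} is proved there separately, by induction on the quiver and inversion of the Cartan matrix.

We use instead a property shared by all three types: \emph{the paths leaving any one vertex are just the paths leaving a vertex in some subquiver of $Q$}. The point is to let this subquiver depend on the vertex, so that objects of injective type are included. A fiber product then simply intersects two subquivers (Lemma \ref{lem:key}). This one lemma gives both closure under fiber products and Theorem \ref{thm:proj}. The table of morphisms is not needed, since acyclicity can be checked on endomorphisms. Finally, we write down every $e_x$ explicitly.

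Several ingredients come from earlier work. Trees of paths appear in \cite{EOT} and, in dual form, in the theory of graph fibrations \cite{BV}. The closest precedent for Lemma \ref{lem:key} is the proof of \cite[Proposition 26]{KS}, where the fiber square of one such tree is split according to its sources. The counting of morphisms in Section \ref{sect:mobius} is the same as in \cite{KS}, and is a form of Burnside's method of marks (see \cite{Yos}). We include it so that no result of \cite{KS} is assumed.

\section{Background}\label{sect:background}

Fix a field $K$. Quivers are finite, connected quivers are nonempty, and representations are finite dimensional. Paths may have length zero and are written from left to right. The terminal vertex of an arrow $a$ is $t(a)$. A \emph{source} is a vertex at which no arrow ends, and a \emph{sink} is one at which no arrow starts.

Tensor products of representations are formed separately at each vertex and each arrow. The \emph{representation ring} $R(Q)$ is the Grothendieck ring of representations of $Q$ under $\oplus$ and $\otimes$. By the Krull-Schmidt theorem, the indecomposables form a $\mathbb Z$-basis. As in \cite{KS}, subrings and ring homomorphisms need not respect identity elements.

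A \emph{quiver over $Q$} is a quiver $X$ with a morphism of quivers $X\to Q$. The image of a vertex, arrow or path $c$ of $X$ is called its \emph{label}, written $\bar c$. The image of $X$ is its \emph{support}, $\supp X$. Morphisms of quivers over $Q$ must preserve labels, and $[X,Y]$ is the number of morphisms from $X$ to $Y$. The \emph{fiber product} $X\times_QY$ consists of the pairs of vertices with equal labels and the pairs of arrows with equal labels. Thus, for every $Z$ over $Q$,
\begin{equation}\label{eq:count}
[Z,X\times_QY]=[Z,X]\,[Z,Y],\qquad [Z,Q]=1 .
\end{equation}

The \emph{linearization} $L(X)$ is the representation of $Q$ whose space at $i$ has as basis the vertices of $X$ labeled $i$. An arrow $\alpha$ sends a basis vector $v$ to $\sum_a t(a)$, summed over the arrows $a$ labeled $\alpha$ which start at $v$. We have $L(Q)=1$ in $R(Q)$, and
\begin{equation}\label{eq:lin}
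\begin{aligned}
L(X\sqcup Y)&\cong L(X)\oplus L(Y),\\
L(X\times_QY)&\cong L(X)\otimes L(Y).
\end{aligned}
\end{equation}
The first isomorphism is clear. The second, due to Herschend for wrappings \cite[Corollary 1]{Her}, is $(v,w)\mapsto v\otimes w$. It commutes with each arrow because $\sum_{(a,b)}t(a)\otimes t(b)=\bigl(\sum_at(a)\bigr)\otimes\bigl(\sum_bt(b)\bigr)$.

\section{Projective representations}\label{sect:proj}

In this section $Q$ is acyclic, and hence so is every quiver over $Q$. Let $i$ be a vertex of a subquiver $S\subseteq Q$. The \emph{tree of paths} $P_{S,i}$ has a vertex for each path $p$ in $S$ starting at $i$, labeled by the endpoint of $p$. It has an arrow $p\to p\alpha$ labeled $\alpha$ for each arrow $\alpha$ of $S$ starting at that endpoint. The usual description of projectives \cite[Lemma III.2.4]{ASS} says that $P(i)=L(P_{Q,i})$.

Consider two conditions on a quiver $Y$ over $Q$.
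\begin{enumerate}[(A)]
\item Distinct arrows ending at the same vertex have distinct labels.
\item For each vertex $v$ of $Y$ there is a subquiver $T_v\subseteq Q$ containing $\bar v$ such that labeling is a bijection from the paths in $Y$ starting at $v$ to the paths in $T_v$ starting at $\bar v$.
\end{enumerate}
Condition (A) is half of the definition of a winding \cite{Kra}. The tree $P_{S,i}$ satisfies (A), since at most one arrow ends at each vertex. It satisfies (B) with $T_v=S$ for all $v$.

\begin{lemma}\label{lem:key}
Suppose that $Y$ satisfies \textup{(A)} and \textup{(B)}, and put $Z=P_{S,i}\times_QY$. Then at most one arrow ends at each vertex of $Z$, and
\[
Z\cong\bigsqcup_{(p,v)\text{ a source of }Z}P_{S\cap T_v,\,\bar v}\,.
\]
\end{lemma}

\begin{proof}
If an arrow $(a,b)$ ends at $(p,v)$, then $a$ is the only arrow ending at $p$, and its label determines $b$ by (A). This is the first claim. As $Z$ is finite and acyclic, walking backwards shows that each vertex is the endpoint of exactly one path starting at a source. So the vertices of $Z$ may be identified with these paths, and its arrows with the extensions of such a path by one arrow.

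A path starting at $(p,v)$ is a pair of paths, starting at $p$ and at $v$, with the same label. By (B) for the two factors, the label determines the pair, and the labels that occur are the paths from $\bar v$ which lie in both $S$ and $T_v$. Hence the component of a source $(p,v)$ is $P_{S\cap T_v,\,\bar v}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Take $Z=P_{Q,x}\times_QP_{Q,y}$. By \eqref{eq:lin} and the lemma, $P(x)\otimes P(y)$ is a direct sum of projectives, with one copy of $P(w)$ for each source of $Z$ labeled $w$. There are $n_{xw}n_{yw}$ vertices labeled $w$. Those which are not sources correspond bijectively to the arrows ending at them, and $Z$ has $n_{xz}n_{yz}$ arrows over each arrow $z\to w$.
\end{proof}

\section{Linearization and M\"obius rings}\label{sect:mobius}

\subsection{The M\"obius ring}
A category $\catc$ is \emph{acyclic} if all its endomorphisms and isomorphisms are identities. In this case the existence of a morphism $x\to y$ is a partial order on the set $\catc_0$ of objects, since morphisms in both directions would be mutually inverse. If $\catc$ is also finite, the matrix $([x,y])$ counting morphisms is therefore unitriangular in a suitable order. Its inverse is an integer matrix $(\mu(x,y))$, the \emph{M\"obius function} of $\catc$. The free abelian group on $\catc_0$ thus has a second basis $\{\delta_x\}$, given by
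\begin{equation}\label{eq:delta}
\delta_x=\sum_z\mu(z,x)\,z,\qquad x=\sum_z[z,x]\,\delta_z .
\end{equation}
The \emph{M\"obius ring} $M(\catc)$ \cite{Hai} is this group with the multiplication for which the $\delta_x$ are orthogonal idempotents.

\subsection{Main result on M\"obius rings}
Here $Q$ may have oriented cycles. As in \cite[\S5]{KS}, let $\catc$ be a finite, full, acyclic subcategory of the category of quivers over $Q$, with connected objects. Extend $L$ additively to a map $M(\catc)\to R(Q)$, and define
\[
e_x=L(\delta_x).
\]
We call $\catc$ \emph{closed under fiber products} if, for all $x,y\in\catc_0$, each connected component of $x\times_QY$ with $Y=y$ is isomorphic to an object of $\catc$.

\begin{theorem}\label{thm:mobius}
Suppose that $\catc$ is closed under fiber products.
\begin{enumerate}[(a)]
\item The map $L\colon M(\catc)\to R(Q)$ is a ring homomorphism, so the $e_x$ are orthogonal idempotents.
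\item If the components of $Q$ belong to $\catc$, then $\sum_xe_x=1$ and $R(Q)\cong\prod_x\langle e_x\rangle$.
\item If the $L(x)$ are indecomposable and pairwise nonisomorphic, then $L$ maps $M(\catc)$ isomorphically onto the subring they generate, and the $e_x$ are a basis of that subring.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify a quiver $X$ whose components lie in $\catc$ with the sum of these components in $M(\catc)$. By \eqref{eq:lin}, the two meanings of $L(X)$ agree. A morphism from a connected quiver lands in one component, so \eqref{eq:delta} gives
\begin{equation}\label{eq:marks}
X=\sum_z[z,X]\,\delta_z .
\end{equation}
By \eqref{eq:count}, it follows that $x\times_Qy=xy$ in $M(\catc)$, and now \eqref{eq:lin} proves (a). In case (b) it also follows that $Q=\sum_z\delta_z$. Hence $1=\sum_ze_z$, and $r\mapsto(re_z)_z$ is the required isomorphism. In case (c), the homomorphism $L$ carries the basis $\catc_0$ injectively into a basis of $R(Q)$, so it is injective.
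\end{proof}

\begin{remark}
The same proof works in the setting of \cite[Remark 8]{KS}, where $\catc$ may be infinite but each object receives morphisms from only finitely many objects. All the sums above remain finite.
\end{remark}

\section{The PIE category}\label{sect:pie}

\subsection{Definition of the PIE category}
Let $Q$ be acyclic again. A connected subquiver $T$ gives up to three connected quivers over $Q$, each with support $T$.
\begin{itemize}
\item If $T$ has just one source $i$, set $P_T=P_{T,i}$.
\item If $T$ has just one sink $j$, let $I_T$ have as vertices the paths $q$ in $T$ ending at $j$, each labeled by its starting vertex, with arrows $\alpha q\to q$ labeled $\alpha$.
\item Let $E_T$ be $T$ with its inclusion into $Q$.
\end{itemize}
Following \cite{KS}, PIE is the full subcategory on these objects, with isomorphic objects identified. It is finite. It contains every tree of paths, since $P_{S,i}=P_T$ when $T$ is the union of the paths in $S$ starting at $i$. Reversing all arrows interchanges the types $P$ and $I$ and preserves type $E$, morphisms and fiber products. We refer to this as duality.

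\subsection{Morphisms and fiber products in PIE}

\begin{prop}\label{prop:pie}
The category \textup{PIE} is acyclic and closed under fiber products.
\end{prop}

\begin{proof}
Every object satisfies (A) and (B). We have seen this for $P_T$, and it is clear for $E_T$, with $T_v=T$. In $I_T$, the arrows ending at $q$ are the arrows $\alpha q\to q$, whose labels are distinct. A path starting at $q$ deletes an initial segment of $q$, and has that segment as its label. So (B) holds with $T_q$ the subquiver traced out by $q$.

By Lemma \ref{lem:key}, the components of $P_S\times_Qy$ therefore lie in PIE for every object $y$. By duality, so do those of $I_S\times_Qy$. The only remaining product is $E_S\times_QE_T=S\cap T$, whose components have type $E$.

An endomorphism of $E_T$ is the identity, because it preserves labels. An endomorphism of $P_T$ fixes the trivial path, which is the only vertex with its label. By (B) it fixes every path starting at that vertex, so it is the identity. Duality covers $I_T$. Since distinct objects are nonisomorphic, PIE is acyclic.
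\end{proof}

\subsection{Main result on PIE}
The next lemma is used only to see that no factor of the decomposition is zero.

\begin{lemma}\label{lem:distinct}
The representations $L(x)$, for $x\in\PIE_0$, are indecomposable and pairwise nonisomorphic.
\end{lemma}

\begin{proof}
As representations of $T$, the linearizations of $P_T$ and $I_T$ are an indecomposable projective and an indecomposable injective. That of $E_T$ has endomorphism ring $K$, as $T$ is connected.

Suppose that $L(x)\cong L(y)$. Then $x$ and $y$ have the same support $T$, and the same number of vertices with each label. We may assume that their types differ. If one is $E_T$, the other has one vertex over each vertex of $T$. By (A) it has one arrow over each arrow of $T$, so it equals $E_T$. Otherwise they are $P_T$ and $I_T$, and counting vertices over the source shows that $T$ has only one path from its source to its sink. Every vertex and arrow of $T$ lies on such a path. Hence $T$ is a path, and $P_T=E_T=I_T$.
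\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pie}]
The components of $Q$ are objects of type $E$. By Proposition \ref{prop:pie} and Lemma \ref{lem:distinct}, all three parts of Theorem \ref{thm:mobius} apply to PIE.
\end{proof}

\subsection{Computation of the idempotents}
The proofs of the main results are now complete. As a supplement, we compute the $e_x$; some of their coefficients were found in \cite[Proposition 30]{KS}. For a connected subquiver $T$ with arrow set $T_1$, put
\[
u_T=\sum_{A\subseteq T_1}(-1)^{\#A}L(T\setminus A),
\]
where $T\setminus A$ is obtained by deleting the arrows in $A$ and keeping all vertices. These are the support idempotents of \cite[\S4.1]{Kin}.

\begin{prop}\label{prop:explicit}
Whenever the objects are defined, we have
\[
e_{P_T}=u_T\,L(P_T),\qquad e_{I_T}=u_T\,L(I_T),\qquad e_{E_T}=u_T-\sum_x e_x,
\]
where $x$ runs over those of $P_T$ and $I_T$ which exist and differ from $E_T$.
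\end{prop}

\begin{proof}
The number $[z,T\setminus A]$ is $1$ if $\supp z\subseteq T\setminus A$, and $0$ otherwise. Its alternating sum over $A$ is thus $1$ if $\supp z$ lies in $T$ and contains all arrows of $T$, and $0$ otherwise. As $T$ is connected, this condition means that $\supp z=T$. So \eqref{eq:marks} gives
\[
u_T=\sum_{\supp z=T}e_z,\qquad u_T\,L(P_T)=\sum_{\supp z=T}[z,P_T]\,e_z .
\]
The first equation proves the formula for $e_{E_T}$.

Suppose that $z$ has support $T$ and maps to $P_T$. By (A), the map is injective on the arrows ending at any one vertex, so at most one arrow ends at each vertex of $z$. If $z=E_T$, distinct paths from the source of $T$ then have distinct endpoints, so $z=P_T$. If $z=I_T$, at most one arrow starts at each vertex as well, so $z$ and $T$ are paths and again $z=P_T$. Since $[P_T,P_T]=1$, the second sum is $e_{P_T}$. The argument for $I_T$ is dual.
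\end{proof}

\begin{example}
Let $T$ consist of two arrows $\alpha,\beta\colon 3\to2$. Omitting $L$ from the notation, we have $u_T=E_T-E_\alpha-E_\beta+E_2+E_3$, and
\begin{align*}
e_{P_T}&=P_T-E_\alpha-E_\beta+E_3,\\
e_{I_T}&=I_T-E_\alpha-E_\beta+E_2,\\
e_{E_T}&=E_T-P_T-I_T+E_\alpha+E_\beta .
\end{align*}
The third line agrees with the recursive computation in \cite[Example 29]{KS}. The first two are listed there with the last sign reversed. The signs above are forced, since the dimension vector of an idempotent has entries $0$ and $1$.
\end{example}

\section{Future Directions}
Kinser and Schiffler ask for further categories to which Theorem \ref{thm:mobius} applies \cite[\S7]{KS}. By Lemma \ref{lem:key}, any quiver satisfying (A), (B) and their duals has fiber products with all $P_T$ and $I_T$ whose components lie in PIE. Which families of such quivers can be added to PIE so that it remains acyclic and closed under fiber products?

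\end{document}
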